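# A short proof of global well-posedness for the cubic NLS on closed surfaces in $H^s$, $s>2/3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hani's theorem that the defocusing cubic Schrödinger equation on any closed Riemannian surface is globally well-posed in $H^s$ for $s>2/3$. We also remove the $\varepsilon$-loss from his growth bound. We smooth the solution with the resolvent of the Laplacian, so that the product rule gives an exact formula for the energy flux. The flux is then bounded using linear Strichartz estimates and one virial identity.

## 1. Introduction

Let $(M,g)$ be a smooth compact Riemannian surface without boundary. We consider

$$
i\partial_tu+\Delta u=|u|^2u,\qquad u(0)=u_0 . \tag{1}
$$

**Theorem 1.** *Equation (1) is globally well-posed in $H^s(M)$ for every $s>2/3$. That is, the unique local solution extends to $u\in C(\mathbb R;H^s)$, and it depends continuously on $u_0$ on each bounded time interval. If $2/3<s\le1$, then*

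$$
\|u(t)\|_{H^s}\le C(1+|t|)^{\frac{2s(1-s)}{3s-2}}, \tag{2}
$$

*where $C$ depends only on $M$, $s$ and an upper bound for $\|u_0\|_{H^s}$.*

A bound of the form (2) concerns only $s\le1$, since the exponent is negative for $s>1$.

### Previous results

Burq, Gérard and Tzvetkov [2] proved local well-posedness for $s>1/2$ and global well-posedness for $s\ge1$. On the flat torus, the range $s>2/3$ was obtained in [1, 6], and Herr and Kwak [11] have since reached $s>0$.

On a general closed surface, Theorem 1 is due to Hani [9], with an arbitrary $\varepsilon>0$ added to the exponent in (2). To my knowledge this is the best result in this generality, and his is the only proof. It follows the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao [4], and it requires:

- a bilinear Strichartz estimate, proved with oscillatory integrals in a separate paper [10];
- a spectral localization theorem for products of eigenfunctions;
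- a multilinear spectral multiplier lemma, followed by a case analysis of four- and six-frequency interactions;
- a local theory for the smoothed equation in $X^{s,b}$ spaces on rescaled manifolds.

The later three-dimensional work [3] relies on the same localization and multiplier results.

### What is new

The main contribution is a proof that needs none of these four items. It also gives (2) without the $\varepsilon$. Apart from standard elliptic theory, it quotes only results of [2], on which Hani's proof also depends. It rests on three observations.

1. If the smoothing operator is $(1-N^{-2}\Delta)^{-1}$, then its commutator with the nonlinearity has a closed form that can be estimated pointwise (Lemma 2).
2. A bilinear gain is needed only when the low frequency is at most $N^{1/2}$. In that range the ordinary virial identity supplies it (Lemma 3).
3. For $s>2/3$, all the forcing terms, and the sextic part of the energy flux, can be estimated at fixed time by Sobolev embedding. No auxiliary local theory is needed.

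### Sources of the ideas

The use of an almost conserved smoothed energy comes from [4]. Gavrus [7] runs the $I$-method in physical space on the hyperbolic plane, using heat-smoothed energies integrated over scales. Our functional (10) is a resolvent analogue of his. His argument uses a full bilinear Strichartz theorem, $X^{s,b}$ spaces and a modified local theory.

Lemma 2 is in the spirit of the commutator formulas for the Euler equations of Constantin, E and Titi [5] and of Isett and Oh [12]. The resolvent was used as a filter in turbulence modelling by Germano [8].

Deriving bilinear estimates from virial identities is an idea of Planchon and Vega [14], carried to compact domains by Planchon [13]. Wang [15] combines it with a modified energy on $\mathbb R^2$. Subdividing time according to frequency is taken from [2].

## 2. Notation and quoted results

Write

$$
L=i\partial_t+\Delta,\qquad F(u)=|u|^2u,\qquad E(u)=\int_M\tfrac12|\nabla u|^2+\tfrac14|u|^4 .
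$$

A dot denotes the complex bilinear extension of the metric, and $\|\cdot\|_q$ is the norm of $L^q(M)$. Space-time norms are taken over $J\times M$, where $J$ is a compact interval of length at most $1$.

The letters $K,N,N'$ denote elements of $\{1,2,4,\dots\}$. We set $P_K=\mathbf 1_{[K,2K)}(\sqrt{1-\Delta})$ and $f_K=P_Kf$.

We use the Sobolev embeddings $H^{1/2}\subset L^4$, $H^{2/3}\subset L^6$ and $H^2\subset L^\infty$, interior elliptic regularity, and the following facts from [2].

**(A) Bernstein inequalities.** If $f=P_Kf$ and $2\le q<\infty$, then
$$
\|f\|_\infty\lesssim K^{2/q}\|f\|_q,\qquad \|\nabla f\|_q\lesssim K\|f\|_q .
$$
These are standard consequences of the description in [2, §2] of $\varphi(K^{-2}\Delta)$, $\varphi\in C_c^\infty(\mathbb R)$, as a semiclassical pseudodifferential operator.

**(B) Linear Strichartz estimates.** If $f=P_Kf$, $2<p<\infty$ and $\frac1p+\frac1q=\frac12$, then
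$$
\|e^{it\Delta}f\|_{L^p([0,1/K];L^q)}\lesssim\|f\|_2 .
$$

**(C) Local theory.** Let $s>1/2$. There is $p>2$ with the following property. For each ball in $H^s$ there is $\tau>0$ such that every datum in the ball generates a unique solution of (1) in $C([-\tau,\tau];H^s)\cap L^p([-\tau,\tau];L^\infty)$. The solution depends continuously on the datum. For $s\ge1$ the solutions are global and conserve $\|u\|_2$ and $E(u)$. Smooth data give smooth solutions.

Fact (C) covers the case $s\ge1$ of Theorem 1. From now on we fix

$$
\tfrac23<s<1,\qquad \gamma=\tfrac{3s-2}{2}>0 .
$$

## 3. The commutator identity

Let $S=S_N=(1-N^{-2}\Delta)^{-1}$. This operator is self-adjoint, commutes with $L$ and $P_K$, and is a contraction on every $H^\sigma$. The spectral theorem gives

$$
\begin{gathered}
\|S\|_{H^\sigma\to H^{\sigma+1}}\le N,\qquad \|1-S\|_{H^1\to L^2}\le N^{-1},\\
\|SP_K\|_{L^2\to L^2}\lesssim\min(1,N^2/K^2),\qquad \|(1-S)P_K\|_{L^2\to L^2}\lesssim\min(1,K^2/N^2).
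\end{gathered} \tag{3}
$$

Given a smooth solution $u$ of (1), put

$$
v=Su,\qquad w=u-v=-N^{-2}\Delta v,\qquad z=|w|+N^{-1}|\nabla v| .
$$

**Lemma 2.** *We have $SF(u)-F(v)=SG$, where*

$$
G=2v|w|^2+\bar vw^2+|w|^2w+N^{-2}\big(4v|\nabla v|^2+2\bar v\,\nabla v\cdot\nabla v\big).
$$

*Consequently,*

$$
\Big|\frac{d}{dt}E(v)\Big|\le\|F(v)\|_2\|SG\|_2+6\int_M(|v|+|w|)\,|\Delta Sv|\,z^2 . \tag{4}
$$

*Proof.* Expanding the cubic and using the product rule, we obtain

$$
\begin{aligned}
F(v+w)-F(v)&=2|v|^2w+v^2\bar w+2v|w|^2+\bar vw^2+|w|^2w,\\
\Delta F(v)&=2|v|^2\Delta v+v^2\Delta\bar v+4v|\nabla v|^2+2\bar v\,\nabla v\cdot\nabla v .
\end{aligned}
$$

Add $N^{-2}$ times the second line to the first. Since $N^{-2}\Delta v=-w$, the terms linear in $w$ cancel, leaving $F(u)-(1-N^{-2}\Delta)F(v)=G$. Applying $S$ gives the identity.

It follows that $i\partial_tv=-\Delta v+F(v)+SG$. Hence

$$
\frac d{dt}E(v)=\operatorname{Re}\int_M\overline{(F(v)-\Delta v)}\,\partial_tv=\operatorname{Im}\int_M\overline{(F(v)-\Delta v)}\,SG .
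$$

In the term containing $\Delta v$, move $S$ onto $\Delta v$ and use $|G|\le6(|v|+|w|)z^2$. This gives (4). ∎

## 4. A virial estimate

A wave of frequency $N$ spends at most a fraction $O(1/K)$ of its time in a ball of radius $1/K$. The next lemma turns this into a bound for products.

**Lemma 3.** *Let $K\le N^{1/2}$. Let $\phi=P_K\phi$ and $\psi$ be smooth functions on $J\times M$ such that, for all $t\in J$,*

$$
\|\phi\|_2+N^{-1}\|\partial_t\phi\|_2\le\alpha,\qquad N\|\psi\|_{H^1}+\|\psi\|_{H^2}+\|L\psi\|_{H^1}\le\beta .
$$

*Then $\|\phi\,\Delta\psi\|_{L^2_{t,x}}\lesssim K^{1/2}\alpha\beta$, with a constant depending only on $M$.*

*Proof.* Fix finitely many smooth real vector fields $Y$ that together span every tangent space. Then
$$
|\Delta\psi|\lesssim\sum_Y\big(|\nabla (Y\psi)|+|Y\psi|\big).
$$
Let $f=Y\psi$ for one of these fields. Since $[\Delta,Y]$ has order at most two,

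$$
N\|f\|_2+\|\nabla f\|_2+\|Lf\|_2\lesssim\beta . \tag{5}
$$

By (A), $\|\phi f\|_2\lesssim K\alpha\beta/N\le\alpha\beta$. It remains to estimate $\phi\nabla f$.

*The weight.* Fix $0<\delta\le1$ with $3\delta$ less than the injectivity radius, and let $B_y$ be the ball with centre $y$ and radius $\delta/K$. Fix a smooth radial function $\chi\ge0$ on $\mathbb R^2$ that equals $1$ for $|x|\le\delta$ and vanishes for $|x|\ge2\delta$. In normal coordinates $x$ centred at $y$, define

$$
a=\chi b,\qquad b=(K^{-2}+|x|^2)^{1/2},
$$

and extend $a$ by zero to $M$. The Euclidean Hessian of $b$ is
$$
\partial^2b=b^{-3}(b^2I-x\otimes x)\ge K^{-2}b^{-3}I .
$$
It is positive everywhere, and it is at least $2^{-3/2}KI$ for $|x|\le1/K$. The covariant Hessian of $a$ differs from $\chi\,\partial^2b$ by terms containing at most one derivative of $b$, and these are bounded. Also $|\partial^jb|\lesssim K^{j-1}$ for $j=1,2,3$. Thus, uniformly in $y$ and $K$,

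$$
\nabla^2a\ge(cK\mathbf 1_{B_y}-C)\,g,\qquad|\nabla a|\lesssim1,\qquad|\Delta a|\lesssim K,\qquad|\nabla\Delta a|\lesssim K^2 . \tag{6}
$$

*The virial identity.* Put
$$
m_y(t)=\operatorname{Im}\int_M\bar f\,\nabla a\cdot\nabla f,\qquad Df=2\nabla a\cdot\nabla f+f\Delta a .
$$
Integrating by parts and using $i\partial_tf=Lf-\Delta f$, we get

$$
\begin{aligned}
m_y'&=\operatorname{Im}\int_M\overline{\partial_tf}\,Df=\operatorname{Re}\int_M\overline{(Lf-\Delta f)}\,Df\\
&=2\int_M\nabla^2a(\nabla f,\nabla\bar f)+\operatorname{Re}\int_Mf\,\nabla\Delta a\cdot\nabla\bar f+\operatorname{Re}\int_M\overline{Lf}\,Df .
\end{aligned}
$$

By (5), (6) and $K^2\le N$, the last two integrals are $O(\beta^2)$. Therefore

$$
cK\int_{B_y}|\nabla f|^2\le m_y'+C\beta^2,\qquad |m_y|\lesssim\beta^2/N . \tag{7}
$$

*Averaging over $y$.* Let $\rho=|\phi|^2+K^{-4}|\Delta\phi|^2$. Since $\phi=P_K\phi$,

$$
\|\rho\|_1\lesssim\alpha^2,\qquad\|\partial_t\rho\|_1\lesssim N\alpha^2 . \tag{8}
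$$

Rescale $B_x$ to unit size, and apply the interior $H^2$ estimate and the embedding $H^2\subset L^\infty$. This gives

$$
|\phi(t,x)|^2\lesssim K^2\int_{B_x}\rho(t,y)\,dy . \tag{9}
$$

Since $y\in B_x$ if and only if $x\in B_y$, estimates (9) and (7) yield

$$
\begin{aligned}
\|\phi\nabla f\|_{L^2_{t,x}}^2&\lesssim K^2\int_J\int_M\rho(t,y)\int_{B_y}|\nabla f(t,x)|^2\,dx\,dy\,dt\\
&\lesssim K\int_J\int_M\rho(t,y)\,\big(m_y'(t)+C\beta^2\big)\,dy\,dt .
\end{aligned}
$$

Integrate the term $\rho\,m_y'$ by parts in $t$. By (8) and $|m_y|\lesssim\beta^2/N$, the last expression is $O(K\alpha^2\beta^2)$. ∎

## 5. Almost conservation

Define

$$
\mathcal E_N(u)=\sum_{N'\ge N}(N')^{2s-2}E(S_{N'}u). \tag{10}
$$

**Proposition 4.** *Let $u$ be a smooth solution of (1) such that*

$$
\|u(t)\|_2^2+\mathcal E_N(u(t))\le A \tag{11}
$$

*for all $t\in J$, where $|J|\le1$. Then*

$$
N^{2s-2}\int_J\Big|\frac d{dt}E(S_Nu)\Big|\,dt\le C(M,s,A)\,N^{-\gamma}.
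$$

*Proof.* Constants may depend on $M$, $s$ and $A$. We use the notation of Section 3 and put $\lambda=N^{1-s}$.

**Step 1: bounds at fixed time.** By (11), $\|v\|_2\lesssim1$ and $\|v\|_{H^1}\lesssim\lambda$. The spectral theorem gives

$$
\|u_K\|_2\lesssim K^{-1}\|\nabla S_{N'}u\|_2\qquad(2\le K\le N'). \tag{12}
$$

Taking $N'=\max(K,N)$, and using also $\|u\|_2\lesssim 1$, we obtain

$$
\|u_K\|_2\lesssim\alpha_K:=\begin{cases}\min(1,\lambda/K),&K\le N,\\ K^{-s},&K>N.\end{cases} \tag{13}
$$

By (3), (13) and (A),

$$
\begin{aligned}
\|v\|_\infty&\lesssim\sum_{K\le N}\lambda+\sum_{K>N}N^2K^{-1-s}\lesssim\lambda\log(2N),\\
\|w\|_{H^\sigma}&\lesssim\sum_{K\le N}\lambda N^{-2}K^{1+\sigma}+\sum_{K>N}K^{\sigma-s}\lesssim N^{\sigma-s}\qquad(\sigma=0,\tfrac23).
\end{aligned}
$$

Since $|F(u)-F(v)|\lesssim|v|^2|w|+|w|^3$ and $H^{2/3}\subset L^6$, it follows that

$$
\begin{aligned}
\|F(u)-F(v)\|_2+N^{-1}\|F(v)\|_{H^1}&\lesssim\|v\|_\infty^2\big(\|w\|_2+N^{-1}\|v\|_{H^1}\big)+\|w\|_6^3\\
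&\lesssim N^{2-3s}\log^2(2N)\lesssim N^{-\gamma}.
\end{aligned} \tag{14}
$$

Write $SG=S(F(u)-F(v))-(1-S)F(v)$. Then (3), (14) and interpolation give

$$
\|SG\|_2\lesssim N^{-\gamma},\qquad\|F(v)\|_2\lesssim\|v\|_{H^{2/3}}^3\lesssim\lambda^2 . \tag{15}
$$

This controls the first term of (4).

Next, $\|P_KF(v)\|_2\le\min\big(\|F(v)\|_2,\,K^{-1}\|F(v)\|_{H^1}\big)$. Together with (14), this gives

$$
\|Lu_K\|_2=\|P_KF(u)\|_2\lesssim1+\|v\|_\infty^2\min(1,\lambda/K)\lesssim R_K\alpha_K,\qquad R_K:=K+N^{2/3}. \tag{16}
$$

The last inequality uses $1\le K\alpha_K$, $\min(1,\lambda/K)\le\alpha_K$ and $\|v\|_\infty^2\lesssim N^{2/3}$. The third of these holds because $2-2s<2/3$.

**Step 2: Strichartz bounds.** Cut $J$ into $O(R_K)$ intervals of length at most $1/R_K\le1/K$. Apply Duhamel's formula and (B) on each, and sum the $p$-th powers. For any smooth $f=P_Kf$ and $(p,q)$ as in (B), we get

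$$
\|f\|_{L^p_tL^q_x}\lesssim R_K^{1/p}\,\sup_{t\in J}\big(\|f\|_2+R_K^{-1}\|Lf\|_2\big).
$$

Hence, by (3), (13) and (16),

$$
\begin{aligned}
\|v_K\|_{L^p_tL^q_x}&\lesssim\min(1,N^2/K^2)\,R_K^{1/p}\alpha_K,\\
\|w_K\|_{L^p_tL^q_x}&\lesssim\min(1,K^2/N^2)\,R_K^{1/p}\alpha_K .
\end{aligned} \tag{17}
$$

Take $p=q=4$ and use (A) for $\nabla v_K$. Then

$$
\|z\|_{L^4_{t,x}}\lesssim\sum_K\min(1,K/N)\,R_K^{1/4}\alpha_K\lesssim N^{-s}\sum_{K\le N}R_K^{1/4}+\sum_{K>N}K^{1/4-s}\lesssim N^{1/4-s}. \tag{18}
$$

**Step 3: the product bound.** Let $\psi=Sv$, and let $U$ be either $v$ or $w$. We claim that

$$
\|U\Delta\psi\|_{L^2_{t,x}}\lesssim N\lambda^{3/2}. \tag{19}
$$

We have $L\psi=S(F(v)+SG)$. So (3), (14) and (15) give

$$
N\|\psi\|_{H^1}+\|\psi\|_{H^2}+\|L\psi\|_{H^1}\lesssim N\|v\|_{H^1}+\|F(v)\|_{H^1}+N\|SG\|_2\lesssim N\lambda .
$$

First let $K\le N^{1/2}$. By (13) and (16),
$$
\|U_K\|_2\lesssim\alpha_K,\qquad \|\partial_tU_K\|_2\le\|\Delta U_K\|_2+\|LU_K\|_2\lesssim(K^2+R_K)\alpha_K\lesssim N\alpha_K .
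$$
Lemma 3 therefore applies to $\phi=U_K$, and

$$
\sum_{K\le N^{1/2}}\|U_K\Delta\psi\|_{L^2_{t,x}}\lesssim N\lambda\sum_KK^{1/2}\min(1,\lambda/K)\lesssim N\lambda^{3/2}.
$$

Now let $K>N^{1/2}$, so that $R_K\le2K^{4/3}$. Write $s=\frac23+2\eta$, where $0<\eta<\frac16$, and take $q=2/\eta$ in (17). By (A), and since $p>2$ and $|J|\le1$,
$$
\|U_K\|_{L^2_tL^\infty_x}\lesssim K^\eta R_K^{1/2}\alpha_K\lesssim K^{2/3+\eta}\big(\lambda K^{-1}+K^{-s}\big).
$$
Since $\lambda^{1/2}=N^{1/6-\eta}$, summation gives

$$
\sum_{K>N^{1/2}}\|U_K\|_{L^2_tL^\infty_x}\lesssim\lambda N^{-1/6+\eta/2}+1\lesssim\lambda^{1/2}.
$$

Multiplying by $\|\Delta\psi\|_{L^\infty_tL^2_x}\lesssim N\lambda$ completes the proof of (19).

**Step 4: conclusion.** Integrate (4) over $J$. By Cauchy–Schwarz, (15), (18) and (19),

$$
\int_J\Big|\frac d{dt}E(v)\Big|\,dt\lesssim\lambda^2N^{-\gamma}+N\lambda^{3/2}\,N^{1/2-2s}.
$$

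Both terms equal $N^{3-7s/2}=N^{2-2s-\gamma}$. ∎

## 6. Proof of Theorem 1

Since $\bar u(-t)$ is also a solution, it suffices to consider positive times. Constants may now depend on $M$, $s$ and an upper bound for $\|u_0\|_{H^s}$.

**Smooth data.** Let $u_0$ be smooth, so that $u$ is smooth and global by (C). For $\mu\ge0$, splitting the sum at $N=\mu$ gives

$$
\sum_NN^{2s-2}\frac{\mu^2}{(1+\mu^2/N^2)^2}\lesssim\mu^{2s}.
$$

Also $\|S_Nu_0\|_4\lesssim\|u_0\|_{H^s}$. Hence $\mathcal E_1(u_0)\lesssim\|u_0\|_{H^s}^2+\|u_0\|_{H^s}^4$, and we can fix $A\lesssim1$ such that

$$
\|u_0\|_2^2+\mathcal E_N(u_0)\le A-1\qquad\text{for every }N .
$$

The function $t\mapsto\mathcal E_N(u(t))$ is continuous. Indeed $E(S_{N'}u)\lesssim\|u\|_{H^1}^2+\|u\|_{H^1}^4$, so the series (10) converges locally uniformly in $t$.

Let $T\ge1$, and suppose that (11) holds on $[0,t]$ for some $t\le T$. It then also holds with any $N'\ge N$ in place of $N$. Apply Proposition 4 for each such $N'$, on at most $2T$ intervals of length at most $1$, and sum. We obtain

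$$
\mathcal E_N(u(t))\le\mathcal E_N(u_0)+C_1TN^{-\gamma},
$$

where $C_1=C_1(M,s,A)\ge1$. Choose $N$ to be the least dyadic number with $C_1TN^{-\gamma}\le\frac12$, so that $N\lesssim T^{1/\gamma}$. Since mass is conserved, (11) holds at time $t$ with $A-\frac12$ in place of $A$. By continuity, (11) holds on all of $[0,T]$.

For $t\in[0,T]$, use (13) when $K\le N$, and (12) with $N'=K$ when $K>N$. With $\lambda=N^{1-s}$, this gives

$$
\|u(t)\|_{H^s}^2\lesssim\sum_{K\le N}K^{2s}\min(1,\lambda^2/K^2)+\mathcal E_N(u(t))\lesssim\lambda^{2s}.
$$

Therefore

$$
\sup_{0\le t\le T}\|u(t)\|_{H^s}\lesssim N^{s(1-s)}\lesssim T^{\frac{2s(1-s)}{3s-2}} . \tag{20}
$$

**General data.** Let $u_0\in H^s$ and $T\ge1$. Let $u^n$ be the smooth solution with datum $\sum_{K\le2^n}P_Ku_0$. By (20), all the $u^n(t)$ with $0\le t\le T$ lie in one closed ball of $H^s$. Let $\tau$ be the existence time that (C) assigns to this ball.

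Apply (C) successively on $[0,\tau]$, $[\tau,2\tau]$, and so on. At each step the initial values of $u^n$ converge in $H^s$ to a point of the ball. Hence $u^n$ converges on that step to the local solution with the limiting datum. After finitely many steps we obtain the solution $u$ on $[0,T]$, and it satisfies (20).

As $T$ is arbitrary, $u$ is global and (2) holds. The bound (2) is uniform on bounded sets of data, so uniqueness and continuous dependence on $[0,T]$ follow by iterating (C). ∎
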